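\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{The tetrahedron space as a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space $\tilde X$ of complete tetrahedra of Babson,
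Gunnells, and Scott is obtained from the Fulton--MacPherson space
$\bbP^3[4]$ by three blow-ups with smooth centers. This leads to a short
proof, with no computer calculation, of their theorems that the boundary
of $\tilde X$ has normal crossings and that $H^*(\tilde X;\bbQ)$ has an
explicit presentation in terms of divisor classes.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a new proof of the two main theorems of
\cite{BGS2}. They concern the variety $\tilde X$ of \emph{complete
tetrahedra}, introduced in \cite{BGS1} as a three-dimensional counterpart
of Schubert's space of triangles.

Throughout, $i,j,k,l$ stand for distinct elements of $\{1,2,3,4\}$, and a
string such as $ijk$ denotes a set. Four independent points $x_i$ of
$\bbP^3$ span six lines $x_{ij}$ and four planes $x_{ijk}$. These
configurations form a locally closed subvariety $X^\circ$ of a product of
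$14$ Grassmannians. Its closure $X$ is singular, and $\tilde X$ is a
certain blow-up of $X$ (see \ref{ss:def}). The boundary divisors of
$\tilde X$ are named according to the coincidences that hold at their
general points:
\[
\begin{array}{l|l}
A,\ B,\ A^* & \text{all points, all lines, all planes agree (respectively)}\\
C_i & x_j=x_k=x_l,\quad x_{ij}=x_{ik}=x_{il}\\
C_i^* & x_{jk}=x_{jl}=x_{kl},\quad x_{ijk}=x_{ijl}=x_{ikl}\\
D_{ij} & x_i=x_j,\quad x_{ik}=x_{jk},\quad x_{il}=x_{jl},\quad x_{ikl}=x_{jkl}\\
E_{ij} & x_i=x_j,\quad x_{ik}=x_{il}=x_{jk}=x_{jl}=x_{kl},\quad x_{ijk}=x_{ijl}
\end{array}
\]
The first result (Theorem~\ref{thm:nc}) is the following.

\begin{theorem*}
The variety $\tilde X$ is smooth, and $\tilde X\smallsetminus X^\circ$ is a
divisor with normal crossings. It has $23$ components, all smooth, namely
$A$, $B$, $A^*$, $C_i$, $C_i^*$, $D_{ij}$, $E_{ij}$.
\end{theorem*}

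We denote the classes of these divisors by the matching lower-case
letters. Let $y_I$ be the pull-back under $x_I$ of the class of a Schubert
divisor; this is the class of the special position divisor $Y_I$ of
\cite{BGS2}. The second result (Theorem~\ref{thm:ring}) describes the
cohomology.

\begin{theorem*}
The $\bbQ$-algebra $H^*(\tilde X;\bbQ)$ has a presentation with generators
$a$, $b$, $a^*$, $c_i$, $c_i^*$, $d_{ij}$, $e_{ij}$, $y_i$, $y_{ij}$,
$y_{ijk}$ of degree $2$ and the following relations.
\begin{enumerate}
\item[(i)] $y_{ij}-y_i-y_j+a+c_k+c_l+d_{ij}+e_{ij}$,\\
$y_{ijk}-y_{ij}-y_{ik}+y_i+b+c_i+c_l^*+d_{jk}+e_{jk}+e_{il}+e_{jl}+e_{kl}$,\\
$y_{ij}-y_{ijk}-y_{ijl}+a^*+c_i^*+c_j^*+d_{kl}+e_{ij}$.
\smallskip
\item[(ii)] $c_ic_j$, \ $c_i^*c_j^*$, \ $c_id_{ij}$, \ $c_i^*d_{ij}$, \
$c_ie_{ij}$, \ $c_i^*e_{jk}$, \ $d_{ij}d_{ik}$, \ $d_{ij}e_{ik}$, \
$e_{ij}e_{ik}$, \ $e_{ij}e_{kl}$.
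\smallskip
\item[(iii)] $a(y_i-y_j)$, \ $b(y_{ij}-y_{ik})$, \ $a^*(y_{ijk}-y_{ijl})$,\\
$c_i(y_j-y_k)$, \ $c_i(y_{ij}-y_{ik})$, \ $c_i^*(y_{jk}-y_{jl})$, \
$c_i^*(y_{ijk}-y_{ijl})$,\\
$d_{ij}(y_i-y_j)$, \ $d_{ij}(y_{ik}-y_{jk})$, \ $d_{ij}(y_{ikl}-y_{jkl})$,\\
$e_{ij}(y_i-y_j)$, \ $e_{ij}(y_{kl}-y_{ik})$, \ $e_{ij}(y_{ijk}-y_{ijl})$.
\smallskip
\item[(iv)] $y_i^2+y_{ij}^2+y_{ijk}^2-y_iy_{ij}-y_{ij}y_{ijk}$, \quad
$y_{ij}^3-2y_iy_{ij}^2+2y_i^2y_{ij}$, \quad $y_i^4$.
\end{enumerate}
\end{theorem*}

This statement contains one correction. The monomials $d_{ij}d_{ik}$ are
absent from list (ii) in the arXiv version of \cite{BGS2}. This is
evidently a slip, since the classification of strata there shows that
$D_{ij}\cap D_{ik}=\emptyset$. They cannot be left out: if we put
$d_{12}=d_{13}=d_{23}=\theta$ and $c_4=c_4^*=-\theta$, and set the
remaining generators to zero, then all the other relations hold. The ring
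defined by the shorter list therefore maps onto the polynomial ring
$\bbQ[\theta]$.

The proof in \cite{BGS2} rests on the local equations and the smoothness
theorem of \cite{BGS1}. It classifies the strata of $\tilde X$, counts the
points of more than a hundred types of strata over finite fields, and
obtains the Betti numbers from the Weil conjectures. It then uses
Macaulay2 to find the Hilbert series of the presented ring and to verify
that its multiplication pairing is nondegenerate. We need none of these
steps, and we take only the definition of $\tilde X$ from
\cite{BGS1,BGS2}. Our argument has three parts.
\begin{itemize}
\item One local computation shows that $\tilde X$ is obtained from the
Fulton--MacPherson space $\bbP^3[4]$ by blowing up three kinds of
collinearity loci.
\item The same blow-ups can be performed on $\bbP^n[4]$. For large $n$ the
centers have large codimension, so their normal bundles contribute no
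relations in low degrees. A blow-up simply adjoins a class that
annihilates whatever vanishes on the center. This produces relations of
types (ii) and (iii).
\item A general lemma about equivariant maps to Grassmannians tells us what
vanishes on each center. The same lemma shows that returning from $\bbP^n$
to $\bbP^3$ imposes exactly the relations (iv).
\end{itemize}

The closest precedent that we know for the first part is the remark in
\cite[1.3]{BGS1} that the analogous space of triangles is $\bbP^2[3]$.
Following kernels of restriction maps through a tower of blow-ups is the
method of Keel \cite{Keel} and of Fulton and MacPherson \cite{FM}, and
letting $n$ grow is the approximation device of equivariant cohomology
(cf.\ \cite{EG}). The surjectivity in our general lemma comes from a
well-known argument with contracting $\bbC^*$-actions (cf.\ \cite{HRV}).

Section~\ref{s:background} contains the definitions.
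Section~\ref{s:blowups} constructs the blow-ups and proves the first
theorem. Section~\ref{s:restriction} proves the general facts about
restriction maps, and Section~\ref{s:ring} applies them to obtain the
second theorem.

\section{Background}\label{s:background}

Varieties are irreducible and defined over $\bbC$, and cohomology has
rational coefficients. Let $V$ be a vector space of dimension $n+1\ge4$,
and put $m=n-1$.

\subsection{The space of complete tetrahedra}\label{ss:def}

Suppose that a variety carries morphisms $x_I$ to the Grassmannians
$\Gr(|I|,V)$, with $x_I\subset x_J$ whenever $I\subset J$. We write $F_I$
for the pull-back of the tautological bundle, so that $y_I=-c_1(F_I)$. We
put $F_\emptyset=0$, and $F_{1234}=V$ if $n=3$.

If $\beta$ is a collection of sets $I$ of equal size, its \emph{coincidence
scheme} is the preimage of the small diagonal under $(x_I)_{I\in\beta}$.
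We denote its ideal by $\cI_\beta$. An \emph{edge} is a pair $\{I,J\}$
with $|I|=|J|=|I\cap J|+1$. Its coincidence scheme $\{x_I=x_J\}$ is the
zero scheme of the map of line bundles
\begin{equation}\label{eq:edge}
F_I/F_{I\cap J}\longrightarrow F_{I\cup J}/F_J .
\end{equation}
A \emph{face} is one of the following $19$ collections: the hypersimplex
$\Delta_d$ of all $d$-element sets, for $d=1,2,3$, or one of the triangles
\[
\{i,j,k\},\qquad \{ij,ik,jk\},\qquad \{il,jl,kl\},\qquad \{ijk,ijl,ikl\}.
\]
The ideal of a face is the sum of the ideals of its edges.

Now let $n=3$. For each face $\beta$, the construction of \cite{BGS1}
forms the product over $X$ of two copies of
$\bbP(F_{I\cup J}/F_{I\cap J})$ for each edge $\{I,J\}\subset\beta$, and
blows up the product of the diagonals. The pairs $(x_I,x_J)$ give a
section of this blow-up over $X^\circ$, and $\tilde X$ is defined as the
closure of $X^\circ$ in the fiber product of the $19$ blow-ups. The section
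$(x_I,x_J)$ pulls the ideal of the center back to $\cI_\beta$. Hence
\emph{$\tilde X$ is the blow-up of $X$ along the product of the $19$ ideals
$\cI_\beta$.}

We shall use the universal property of such blow-ups in the following
form. A morphism from a variety, whose image is not contained in the
center, lifts to the blow-up of a product of ideals if and only if it makes
each of the ideals invertible.

\subsection{The Fulton--MacPherson space}

Let $P$ be a smooth variety of positive dimension. For
$S\subset\{1,2,3,4\}$ with $|S|\ge2$, let $\Sigma_S\subset P^4$ be the
diagonal on which the points indexed by $S$ agree. The space $P[4]$ is the
blow-up of $P^4$ along the product of the ideals of the $\Sigma_S$. Two
sets \emph{overlap} if they meet and neither contains the other.

\begin{theorem}[{\cite{FM}; see also \cite[Theorems 1.2, 1.3]{Li}}]\label{thm:FM}
The variety $P[4]$ is smooth. It is obtained by blowing up the proper
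transforms of the $\Sigma_S$, which are smooth, in any order in which $|S|$
does not increase. The resulting divisors $Z_S$ are smooth and have normal
crossings, and $Z_S\cap Z_T=\emptyset$ if $S$ and $T$ overlap. The
scheme-theoretic preimage of $\Sigma_S$ is $\sum_{T\supseteq S}Z_T$.
\end{theorem}

We put $W_0=\bbP(V)[4]$. The blow-up of $\bbP(V)^2$ along its diagonal
maps to $\Gr(2,V)$, so the six lines $x_{ij}$ are defined everywhere on
$W_0$.

\section{Blow-ups and normal crossings}\label{s:blowups}

\subsection{Local equations}

We write $z_S$ for a local equation of $Z_S$, and $\sim$ for equality up to
multiplication by an invertible scalar function. The ideal generated by a
vector-valued function means the ideal generated by its components.

Given a point of $W_0$, choose affine coordinates
$(t,w)\in\bbC\times\bbC^m$ on $\bbP(V)$ such that its four points
$x_i=(t_i,w_i)$ are finite and $t$ is nonconstant on each of its six lines.
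Let $\Omega\subset W_0$ be the open set on which these conditions hold. The
\emph{slopes} $s_{ij}\colon\Omega\to\bbC^m$ of the lines are regular, and
for $i<j$ we have
\[
w_j-w_i=t_{ij}s_{ij},\qquad\text{where } t_{ij}=t_j-t_i .
\]

\begin{lemma}\label{lem:local}
The given point has a neighborhood $M\times\bbC^m\times\bbC^m$ in $\Omega$,
with $M$ smooth and the $z_S$ functions on $M$, that has the following
property. If $p,q$ are the projections to $\bbC^m$, then there are four
vectors $g_i=\lambda_ip+\mu_iq$, with $\lambda_i,\mu_i$ regular on $M$,
such that
\begin{equation}\label{eq:local}
s_{ij}-s_{ik}\sim z_{jk}z_{jkl}\,g_l
\qquad\text{and}\qquad
\lambda_i\mu_j-\lambda_j\mu_i\sim z_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$ the ideal of $\Sigma_S$ is generated by the $t_{ij}$ with
$i,j\in S$. So $(t_1,\dots,t_4)$ lifts to a morphism $\Omega\to\bbA^1[4]$,
and by the last assertion of Theorem~\ref{thm:FM} this pulls $Z_S$ back to
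$Z_S$.

The sets $S$ for which $Z_S$ contains our point do not overlap, so after
renumbering they are all intervals. Take a neighborhood $N$ of the image of
the point in $\bbA^1[4]$ on which each $Z_S$ has an equation $z_S$, and on
which $z_S\sim1$ unless $S$ is an interval. Since
$t_{ij}\sim\prod_{S\supseteq ij}z_S$, we have
\begin{equation}\label{eq:ratios}
z_{ik}z_{ikl}\sim1,\qquad
\frac{t_{ij}}{t_{ik}}\sim z_{ij}z_{ijl},\qquad
\frac{t_{jk}}{t_{ik}}\sim z_{jk}z_{jkl}\qquad(i<j<k).
\end{equation}

The functions $w_1,s_{12},s_{23},s_{34}$ identify the part of $\Omega$ over
$N$ with $N\times(\bbC^m)^4$. To construct the inverse map, put
$w_{i+1}=w_i+t_{i,i+1}s_{i,i+1}$ on $N\times(\bbC^m)^4$. By
\eqref{eq:ratios}, each $w_j-w_i$ is divisible by $t_{ij}$. Thus the ideals
of the diagonals are invertible and all slopes are regular, and we obtain a
morphism to $\Omega$. The two maps are inverse where the $t_i$ are
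distinct, and hence everywhere.

Let $M=N\times(\bbC^m)^2$, with coordinates $w_1,s_{23}$ on the second
factor, and let $p=s_{12}-s_{23}$ and $q=s_{23}-s_{34}$. For $i<j<k$ put
$g_l=s_{ij}-s_{jk}$. From $t_{ik}s_{ik}=t_{ij}s_{ij}+t_{jk}s_{jk}$ we get
\[
s_{ij}-s_{ik}=\frac{t_{jk}}{t_{ik}}\,g_l,\qquad
s_{ik}-s_{jk}=\frac{t_{ij}}{t_{ik}}\,g_l .
\]
With \eqref{eq:ratios}, this proves the first formula of \eqref{eq:local}
for every ordering of the indices. It also gives
\[
g_1=q,\qquad g_2=\frac{t_{12}}{t_{13}}\,p+q,\qquad
g_3=p+\frac{t_{34}}{t_{24}}\,q,\qquad g_4=p .
\]
Up to sign, the determinants for the pairs $13$, $14$, $24$ equal $1$, and
those for $12$, $34$, $23$ are
\[
\frac{t_{12}}{t_{13}}\sim z_{12},\qquad
\frac{t_{34}}{t_{24}}\sim z_{34},\qquad
1-\frac{t_{12}t_{34}}{t_{13}t_{24}}=\frac{t_{14}t_{23}}{t_{13}t_{24}}\sim z_{23}.
\qedhere
\]
\end{proof}

\subsection{The three blow-ups}\label{ss:three}

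Define subschemes of $W_0$ by
\[
\Lambda=\{\text{all six lines agree}\},\qquad
\Lambda_i=\{x_{jk}=x_{jl}=x_{kl}\},\qquad
\Lambda_{ij}=\Lambda_i\cap Z_{ij}.
\]
In the chart of Lemma~\ref{lem:local}, their ideals are $(p,q)$, $(g_i)$,
and $(g_i,z_{ij})=(g_j,z_{ij})$. So they are smooth, of codimensions $2m$,
$m$, and $m+1$, and $\Lambda_{ij}=\Lambda_{ji}$. They are also irreducible.
Indeed, by the product structure of the chart, configurations of distinct
points are dense in $\Lambda$ and in $\Lambda_i$. Likewise a dense subset
of $\Lambda_{ij}$ parameterizes three distinct collinear points
$x_i=x_j,x_k,x_l$ together with a line $x_{ij}$ through the first.

\begin{definition}
Let $W_1$ be the blow-up of $W_0$ along $\Lambda$. Let $W_2$ be the blow-up
of $W_1$ along the union of the proper transforms $\Lambda'_{ij}$ of the
$\Lambda_{ij}$. Let $W=W(V)$ be the blow-up of $W_2$ along the union of the
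proper transforms $\Lambda''_i$ of the $\Lambda_i$.

We write $A$, $C_i$, $D_{ij}$ for the proper transforms in $W$ of
$Z_{1234}$, $Z_{jkl}$, $Z_{ij}$, and $B$, $E_{ij}$, $C_i^*$ for those of
the exceptional divisors over $\Lambda$, $\Lambda'_{ij}$, $\Lambda''_i$.
\end{definition}

The group $\GL(V)$ acts on the whole tower, and a single chart describes
it. Near a point of $W_1$, let $\eps$ be an equation of the exceptional
divisor, and write $g_i=\eps g_i'$. The proper transforms $\Lambda_i'$ and
$\Lambda_{ij}'$ have ideals $(g_i')$ and $(g_i',z_{ij})$.

Since $Z_{ij}\cap Z_{ik}=\emptyset$ and \eqref{eq:local} is symmetric in
the indices, we may renumber so that $z_{13},z_{14},z_{23},z_{24}$ are
units. Then $(g_i,g_k)=(p,q)$ for $i\in\{1,2\}$ and $k\in\{3,4\}$, so
$g_i'$ and $g_k'$ have no common zero. After exchanging the two pairs if
necessary, we may assume that neither $g_3'$ nor $g_4'$ vanishes. By
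Cramer's rule and \eqref{eq:local}, we can rescale $g_2$ and $z_{12}$ by
units on $M$ so that $g_2=g_1+z_{12}g_3$. Permuting the coordinates of
$\bbC^m$, we can take $\eps$ to be the first component of $g_3$. Then
\begin{equation}\label{eq:chart}
g_3'=(1,v),\qquad g_1'=u\,g_3'+(0,r),\qquad g_2'=(u+z_{12})\,g_3'+(0,r),
\end{equation}
where $\eps,u\in\bbC$ and $v,r\in\bbC^{m-1}$ are coordinates on $W_1$ over
$M$. Of the $\Lambda_i'$ and $\Lambda'_{ij}$, only three can meet this
chart:
\begin{equation}\label{eq:centers}
\begin{gathered}
\Lambda_1'=\{u=r=0\},\qquad \Lambda_2'=\{u+z_{12}=r=0\},\\
\Lambda_{12}'=\{u=z_{12}=r=0\}.
\end{gathered}
\end{equation}
In $W_2$, the transforms of the first two lie in the chart $u=z_{12}u'$,
$r=z_{12}r'$. This chart misses the proper transform of $Z_{12}$, and in it
\begin{equation}\label{eq:centers2}
\Lambda_1''=\{u'=r'=0\},\qquad \Lambda_2''=\{u'+1=r'=0\}.
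\end{equation}

We see that $\Lambda'_{ij}=\Lambda'_i\cap\Lambda'_j$ as schemes, that the
six $\Lambda'_{ij}$ are smooth and disjoint, and that the four
$\Lambda''_i$ are smooth and disjoint. Thus $W$ is smooth and projective.
Among the $Z_S$ and the earlier exceptional divisors, the only one to
contain a center is $Z_{ij}\supset\Lambda'_{ij}$. Hence the pull-backs to
$W$ are
\begin{equation}\label{eq:pullbacks}
Z_{1234}=A,\qquad Z_{jkl}=C_i,\qquad Z_{ij}=D_{ij}+E_{ij}.
\end{equation}

\begin{proposition}\label{prop:W}\hspace{1in}
\begin{enumerate}
\item[(a)] For each monomial in \textup{(ii)}, the two corresponding
divisors in $W$ are disjoint.
\item[(b)] A morphism from a variety to $W_0$, whose image contains a
configuration of four independent points, lifts to $W$ if and only if it
makes $\cI_\beta$ invertible for each of the nine faces
$\beta\subseteq\Delta_2$.
\item[(c)] The planes $x_{ijk}$ are defined everywhere on $W$, and
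\begin{align}
\{x_i=x_j\}&=A+C_k+C_l+D_{ij}+E_{ij},\label{eq:div1}\\
\{x_{ij}=x_{ik}\}&=B+C_i+C_l^*+D_{jk}+E_{jk}+E_{il}+E_{jl}+E_{kl}.\label{eq:div2}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The cases $e_{ij}e_{kl}$ and $c_i^*e_{jk}$ follow from
\eqref{eq:centers}, and the cases $c_i^*c_j^*$ and $c_i^*d_{ij}$ from
\eqref{eq:centers2}. In the other six cases the divisors lie over $Z_S$ and
$Z_T$ with $S,T$ overlapping.

(b) The ideal $\cI_{\Delta_2}$ defines the first center. On $W_1$ we have,
by \eqref{eq:local},
\[
\cI_{\{il,jl,kl\}}=\eps z_{ijk}\cdot(z_{ij}g_k',\ z_{ik}g_j',\ z_{jk}g_i').
\]
In the chart \eqref{eq:chart}, the last factor is $(u,z_{12},r)$ if $ijk$
is $123$ or $124$, and is the unit ideal if $ijk$ is $134$ or $234$. So it
is the ideal of $\Lambda'_{ij}\cup\Lambda'_{ik}\cup\Lambda'_{jk}$. Finally,
the ideal $\cI_{\{ij,ik,jk\}}=(g_l)$ becomes on $W_2$ the product of the
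ideal of $\Lambda_l''$ with those of the exceptional divisors over
$\Lambda,\Lambda'_{il},\Lambda'_{jl},\Lambda'_{kl}$. Now apply the
universal property three times.

(c) By the last computation, $g_l$ is, on $W$, the product of a nowhere
vanishing vector $\hat g_l$ and an equation of the divisor
\begin{equation}\label{eq:g}
B+C_l^*+E_{il}+E_{jl}+E_{kl}.
\end{equation}
The plane through the line $x_{ij}$ in the direction $(0,\hat g_l)$
therefore extends $x_{ijk}$ to all of $W$. The two coincidence schemes have
ideals $(z_{ij}z_{ijk}z_{ijl}z_{1234})$ and $(z_{jk}z_{jkl}g_l)$, so the
formulas follow from \eqref{eq:pullbacks} and \eqref{eq:g}.
\end{proof}

\subsection{The boundary of $\tilde X$}

Let $n=3$, so that $m=2$ and $r$ is a scalar. The coplanar quadruples form
an irreducible hypersurface in $(\bbP^3)^4$ with complement $X^\circ$. Let
$A^*$ be its proper transform in $W$.

\begin{theorem}\label{thm:nc}
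For $n=3$, the identity of $X^\circ$ extends to an isomorphism
$W\cong\tilde X$. The complement of $X^\circ$ is the union of the $23$
smooth irreducible divisors $A$, $B$, $A^*$, $C_i$, $C_i^*$, $D_{ij}$,
$E_{ij}$, and these have normal crossings. Moreover
\begin{equation}\label{eq:div3}
\{x_{ijk}=x_{ijl}\}=A^*+C_i^*+C_j^*+D_{kl}+E_{ij}.
\end{equation}
\end{theorem}

\begin{proof}
All the centers lie over the coplanar hypersurface, so the $23$ divisors
make up $W\smallsetminus X^\circ$. Four distinct points are coplanar
exactly when $\det(p,q)=0$, and in the chart \eqref{eq:chart} we have
$\det(p,q)\sim\det(g_3,g_1)=\eps^2r$. Thus the proper transform of the
hypersurface in $W_1$ is $\{r=0\}$, and $W_1\smallsetminus X^\circ$ is the
divisor $\{\eps r\prod z_S=0\}$, which has smooth components and normal
crossings. By \eqref{eq:centers} and \eqref{eq:centers2}, each of the
remaining centers is locally a coordinate subspace, in coordinates for
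which the boundary components are coordinate hyperplanes. Such blow-ups
preserve both properties.

The scheme $\{x_{ijk}=x_{ijl}\}$ is defined by $\det(\hat g_k,\hat g_l)$.
The function $\det(g_k,g_l)\sim z_{kl}\,\eps^2r$ has divisor
\[
(D_{kl}+E_{kl})+2B+\Bigl(A^*+\sum C^*+\sum E\Bigr),
\]
where the sums run over all four divisors of type $C^*$ and all six of type
$E$. Subtracting \eqref{eq:g} for $k$ and for $l$ leaves \eqref{eq:div3}.

The points, lines, and planes define a morphism $W\to X$. It makes the
ideals of the faces in $\Delta_1$ invertible by Theorem~\ref{thm:FM}, and
those in $\Delta_2$ by Proposition~\ref{prop:W}(b). Two of the edges of the
triangle $\{ijk,ijl,ikl\}$ have divisors
\[
A^*+C_i^*+(C_j^*+D_{kl}+E_{ij})\quad\text{and}\quad
A^*+C_i^*+(C_k^*+D_{jl}+E_{ik}).
\]
The two sums in parentheses are disjoint by Proposition~\ref{prop:W}(a). So
the coincidence scheme of this triangle is $A^*+C_i^*$, and that of
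$\Delta_3$ is $A^*$. Hence $W\to X$ lifts to $\tilde X$.

Conversely, all edge ideals and face ideals are invertible on $\tilde X$.
So $\tilde X\to(\bbP^3)^4$ lifts to $W_0$, and then to $W$ by
Proposition~\ref{prop:W}(b). Both morphisms are the identity on $X^\circ$,
so they are inverse to each other.
\end{proof}

Formulas \eqref{eq:div1}, \eqref{eq:div2}, and \eqref{eq:div3} show which
coincidences hold at the general point of each divisor. They are those
listed in the introduction, so our names agree with the names in
\cite{BGS2}.

\section{Restriction maps}\label{s:restriction}

\subsection{Equivariant maps to Grassmannians}

We need two results of Deligne \cite[8.2.6 and 8.2.8]{Del} about a nonempty
Zariski open subset $U$ of a smooth projective variety $Y$.
\begin{enumerate}
\item[(D1)] If $Y'\subset U$ is Zariski closed in $Y$, then $H^*(Y)$ and
$H^*(U)$ have the same image in $H^*(Y')$.
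\item[(D2)] The kernel of $H^*(Y)\to H^*(U)$ is the sum of the images of
the Gysin maps from desingularizations of the irreducible components of
$Y\smallsetminus U$.
\end{enumerate}

Let $Y$ be a smooth projective $\GL(V)$-variety with equivariant morphisms
$f_1,\dots,f_s\colon Y\to G=\Gr(d,V)$. Choose a decomposition
$V=V'\oplus K$ with $\dim V'\ge d$, and put
\[
Y'=\{x\mid f_\nu(x)\subset V'\text{ for all }\nu\},\qquad
U=\{x\mid f_\nu(x)\cap K=0\text{ for all }\nu\}.
\]
Let $\fr$ be the kernel of $H^*(G)\to H^*(\Gr(d,V'))$. For $\tau\in\bbC$,
let $\pi_\tau$ be the endomorphism of $V$ that acts by $1$ on $V'$ and by
$\tau$ on $K$.

\begin{lemma}\label{lem:cut}
Restriction gives an isomorphism $H^*(U)\cong H^*(Y')$. The map
$H^*(Y)\to H^*(U)$ is onto, and its kernel is the ideal generated by
$f_1^*\fr,\dots,f_s^*\fr$.
\end{lemma}

\begin{proof}
The subspaces that meet $K$ trivially form a vector bundle $G^\circ$ over
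$\Gr(d,V')$, on which $\pi_\tau$ acts as multiplication by $\tau$. Choose a
Hermitian metric on it, and put $\rho=\sum_\nu\|f_\nu\|$. The function
$\rho\colon U\to[0,\infty)$ is proper, has zero set $Y'$, and satisfies
$\rho(\pi_\tau x)=\tau\rho(x)$ for $\tau>0$. So the sets
$\{\rho\le\eta\}$, $\eta>0$, form a fundamental system of neighborhoods of
$Y'$, and each is a deformation retract of $U$. The cohomology of the
compact algebraic set $Y'$ is the direct limit of the cohomology of its
neighborhoods. This proves the first assertion, and surjectivity follows
from (D1).

Every component of $Y\smallsetminus U$ is disjoint from one of the open
sets $f_\nu^{-1}(G^\circ)$. By (D2), the kernel for $U$ is therefore the
sum of the kernels for these sets, and we may assume that $s=1$. By
equivariance, $f_1$ is a fiber bundle. What we have already proved, applied
to a decomposition with $\dim V'=d$, shows that $H^*(Y)$ maps onto the
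cohomology of a fiber. By the Leray--Hirsch theorem, $H^*(Y)$ has a basis
over $H^*(G)$ that restricts to a basis of $H^*(U)$ over
$H^*(G^\circ)=H^*(\Gr(d,V'))$. So the kernel is generated by $f_1^*\fr$.
\end{proof}

\begin{corollary}\label{cor:coincidence}
Let $Z=\{f_1=\dots=f_s\}\subset Y$. Then $H^*(Y)\to H^*(Z)$ is onto, and
its kernel is the ideal $\fk$ generated by the classes
$f_\nu^*\xi-f_1^*\xi$ with $\xi\in H^*(G)$.
\end{corollary}

\begin{proof}
Take $\dim V'=d$. Then $\fr=H^{>0}(G)$, and $Y'$ is a fiber of the bundle
$f_1\colon Z\to G$. By the lemma, $H^*(Y)$ maps onto $H^*(Y')$, with kernel
generated by $\fk$ and $f_1^*\fr$. By Leray--Hirsch, $H^*(Z)$ is a free
$H^*(G)$-module whose reduction modulo $\fr$ is $H^*(Y')$. Thus
$H^*(Y)/\fk\to H^*(Z)$ is a map of graded $H^*(G)$-modules, with free
target, that is an isomorphism modulo $\fr$. By Nakayama's lemma it is an
isomorphism.
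\end{proof}

\subsection{Blow-ups with centers of large codimension}

We now truncate graded rings by discarding all degrees $\ge2m$, and we
write $H(Y)$ for the truncation of $H^*(Y)$. If $Z\subset Y$ and
$H(Y)\to H(Z)$ is onto, we call its kernel $\fk(Z)$ the \emph{kernel of
$Z$}. Any assertion about $\fk(Z)$ includes this surjectivity. The next
lemma is the easy, low-degree part of the blow-up lemmas of
\cite{Keel,FM}.

\begin{lemma}\label{lem:blowup}
Let $Z$ and $Q\not\subset Z$ be smooth closed subvarieties of a smooth
projective variety $Y$, with kernels $\fk(Z)$ and $\fk(Q)$. Suppose that
$Z$ has codimension at least $m$. Let $\hat Y$ be the blow-up along $Z$,
let $\zeta$ be the class of the exceptional divisor, and let $\hat Q$ be
the proper transform of $Q$.
\begin{enumerate}
\item[(a)] We have $H(\hat Y)=H(Y)[\zeta]/(\zeta\,\fk(Z))$. The kernel of
the exceptional divisor is generated by $\fk(Z)$.
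\item[(b)] Suppose that the scheme $Z\cap Q$ is smooth of codimension at
least $m$ in $Q$, and that $\fk(Z\cap Q)=\fk(Z)+\fk(Q)$, as is automatic if
$Z\subset Q$. Then $\fk(\hat Q)$ is generated by $\fk(Q)$.
\item[(c)] Suppose that $Z\cap Q$ is a Cartier divisor on $Q$ whose class
is the restriction of $\delta\in H^2(Y)$. Then $\fk(\hat Q)$ is generated
by $\fk(Q)$ and $\zeta-\delta$. If $Z\cap Q=\emptyset$, this applies with
$\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $Z$. The additive blow-up formula
\cite[Theorem 7.31]{Voisin} reads
$H^*(\hat Y)=H^*(Y)\oplus\bigoplus_{\nu=1}^{c-1}\zeta^\nu H^*(Z)$, and the
exceptional divisor has cohomology
$\bigoplus_{\nu=0}^{c-1}\zeta^\nu H^*(Z)$. In degrees below $2m$ the upper
limits can be ignored, and this gives (a). In case (b), $\hat Q$ is the
blow-up of $Q$ along $Z\cap Q$, and $\zeta$ restricts to its exceptional
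class. So $H(\hat Q)=H(Y)[\zeta]/(\fk(Q),\zeta\,\fk(Z))$ by (a). In case
(c), $\hat Q\cong Q$, and $\zeta$ and $\delta$ have the same restriction to
it.
\end{proof}

\section{Cohomology}\label{s:ring}

Let $R$ be the graded $\bbQ$-algebra defined by the generators and the
relations (i)--(iv) of the introduction.

\begin{theorem}\label{thm:ring}
Sending each generator to the class of the same name defines an isomorphism
$\phi\colon R\to H^*(\tilde X;\bbQ)$.
\end{theorem}

\subsection{Relations}\label{ss:relations}

By \eqref{eq:edge}, the divisor $\{x_I=x_J\}$ of an edge has class
$y_I+y_J-y_{I\cap J}-y_{I\cup J}$. So \eqref{eq:div1}, \eqref{eq:div2}, and
\eqref{eq:div3} give the three relations (i). Note that the first two hold
on $W(V)$ for every $n$.

The other relations hold for essentially the reasons given in \cite{BGS2}.
Proposition~\ref{prop:W}(a) gives (ii). Each expression in (iii) is the
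product of $y_I-y_J$ with the class of a divisor on which $x_I=x_J$, and so
it vanishes by the projection formula. For (iv), the dual of $F_{ijk}$ has
Chern roots
\[
\xi_1=y_i,\qquad \xi_2=y_{ij}-y_i,\qquad \xi_3=y_{ijk}-y_{ij}.
\]
If $h_d$ denotes the complete symmetric polynomial of degree $d$, then the
expressions in (iv) are $h_2(\xi_1,\xi_2,\xi_3)$, $h_3(\xi_1,\xi_2)$, and
$h_4(\xi_1)$. The identity
$h_d(\xi_1,\dots,\xi_s)=h_d(\xi_1,\dots,\xi_{s-1})+\xi_sh_{d-1}(\xi_1,\dots,\xi_s)$
shows that they generate the same ideal as
\begin{equation}\label{eq:h}
h_2(\xi_1,\xi_2,\xi_3),\qquad h_3(\xi_1,\xi_2,\xi_3),\qquad
h_4(\xi_1,\xi_2,\xi_3).
\end{equation}
These are the standard defining relations of $H^*(\Gr(3,\bbC^4))$ as a
quotient of the ring of symmetric polynomials in $\xi_1,\xi_2,\xi_3$. Hence
(iv) holds, and $\phi$ is well defined.

\subsection{Sufficiency of the relations}

Fix a large $n$, write $V=\bbC^4\oplus K$, and let $W=W(V)$. We shall prove
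that $\phi$ is bijective in degrees below $2m=2n-2$. Since $n$ is
arbitrary, this is enough. Let $\bar R$ be the truncation of $R$.

\begin{proposition}\label{prop:stable}
The ring $H(W)$ is generated by the classes $y_i$, $a$, $b$, $c_i$,
$c_i^*$, $d_{ij}$, $e_{ij}$. There is a surjective homomorphism
$\psi\colon H(W)\to\bar R$ that sends these classes, and also $y_{ij}$ and
$y_{ijk}$, to the generators of the same names.
\end{proposition}

\begin{proof}
We start from $H(\bbP(V)^4)$, which is the truncated polynomial ring in the
$y_i$, and blow up the $22$ centers one at a time. All have codimension at
least $m$. By Lemma~\ref{lem:blowup}(a), each step adjoins the exceptional
class, subject only to the condition that it annihilate the kernel of the
center. We determine these kernels and check the conditions in $R$.

\smallskip
\emph{The diagonals.} This step recovers the low-degree part of the
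presentation in \cite{FM}. Let $\zeta_S$ be the class of $Z_S$. At the
start, the kernel of any intersection of diagonals is generated by the
corresponding differences $y_i-y_j$. Suppose that the transform of
$\Sigma_T$ is being blown up, and that $\Sigma_S$ comes later. There are
three cases.
\begin{itemize}
\item If $S\subset T$, then the kernel of $\Sigma_S$ gains no generator, by
Lemma~\ref{lem:blowup}(b).
\item If $S$ and $T$ overlap, then their transforms have been separated by
the blow-up of $\Sigma_{S\cup T}$. The kernel gains the generator
$\zeta_T$, by Lemma~\ref{lem:blowup}(c).
\item If $S=ij$ and $T=kl$, then the transforms meet transversally in the
transform of $\Sigma_{ij}\cap\Sigma_{kl}$. This locus contained the first
center $\Sigma_{1234}$. It has missed all the other earlier centers, since
each of their index sets overlaps $ij$ or $kl$. Its kernel is thus
generated by $y_i-y_j$, $y_k-y_l$, and the exceptional classes of those
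other centers, so it is the sum of the kernels of the two diagonals. By
Lemma~\ref{lem:blowup}(b), the kernel of $\Sigma_S$ gains no generator.
\end{itemize}
Consequently $H(W_0)$ is generated by the $y_i$ and the $\zeta_S$, with
relations $\zeta_S\fk_S=0$, where
\[
\fk_S=(\,y_i-y_j\ \text{for } i,j\in S;\ \ \zeta_T\ \text{for $T$ overlapping $S$}\,).
\]
Blowing up $\Sigma_{ij}$ last, we also see that $\fk(Z_{ij})=\fk_{ij}$.
Following \eqref{eq:pullbacks}, we send $\zeta_{1234}$, $\zeta_{jkl}$,
$\zeta_{ij}$ to $a$, $c_i$, $d_{ij}+e_{ij}$. The relations $\zeta_S\fk_S=0$
then hold in $R$ by (ii) and (iii). The first relation in (i) holds on both
sides, so $y_{ij}$ is sent to $y_{ij}$.

\smallskip
\emph{The center $\Lambda$.} The cohomology of $\Gr(2,V)$ is generated by
the two tautological Chern classes. Since $c_2(F_{ij})=y_i(y_{ij}-y_i)$, we
have $c_2(F_{ij})-c_2(F_{ik})=y_i(y_{ij}-y_{ik})$. So
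Corollary~\ref{cor:coincidence}, applied to $Y=W_0$, gives
\[
\fk(\Lambda)=(\text{all } y_{ij}-y_{ik}),\qquad
\fk(\Lambda_i)=(y_{kl}-y_{jk},\ y_{kl}-y_{jl}).
\]
Applied to $Y=Z_{ij}$, it gives
\[
\fk(\Lambda_{ij})=\fk_{ij}+\fk(\Lambda_i),\qquad
\fk(\Lambda\cap\Lambda_{ij})=\fk_{ij}+\fk(\Lambda)=\fk(\Lambda_{ij})+\fk(\Lambda).
\]
The blow-up of $\Lambda$ adjoins $b$ with the relations
$b\,\fk(\Lambda)=0$, which are in (iii). Moreover, by
Lemma~\ref{lem:local}, $\Lambda$ meets each of $\Lambda_i$ and
$\Lambda_{ij}$ in a smooth subscheme of codimension $m$. By
Lemma~\ref{lem:blowup}(b), the kernels of $\Lambda_i'$ and $\Lambda_{ij}'$
have the same generators as those of $\Lambda_i$ and $\Lambda_{ij}$.

\smallskip
\emph{The centers $\Lambda'_{ij}$.} These are disjoint. So the conditions
on $e_{ij}$ are that it annihilate the other five classes of type $e$, and
the generators of $\fk_{ij}+\fk(\Lambda_i)$. Up to exchanging $i$ with $j$
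or $k$ with $l$, these generators are
\[
y_i-y_j,\qquad c_i,\qquad d_{ik}+e_{ik},\qquad y_{kl}-y_{ik}.
\]
All of these conditions follow from (ii) and (iii).

\smallskip
\emph{The centers $\Lambda''_i$.} The variety $\Lambda_i'$ misses
$\Lambda'_{jk}$, and it meets $\Lambda'_{ij}$ in the divisor cut out by
$Z_{ij}$. By Lemma~\ref{lem:blowup}(c), $\fk(\Lambda_i'')$ is generated by
$\fk(\Lambda_i)$, the three classes $e_{jk}$, and the three classes
$\zeta_{ij}-e_{ij}=d_{ij}$. The $\Lambda_i''$ are disjoint, so the
conditions on $c_i^*$ are that it annihilate the classes
\[
y_{jk}-y_{jl},\qquad e_{jk},\qquad d_{ij},\qquad c_j^* .
\]
Again these are among (ii) and (iii).

\smallskip
This defines $\psi$. It sends $y_{ijk}$ to $y_{ijk}$ by the second relation
in (i). Its image contains the one remaining generator $a^*$ by the third.
\end{proof}

\begin{proposition}\label{prop:descend}
The variety $\tilde X$ embeds in $W$ so that the classes $y_I$, $a$, $b$,
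$c_i$, $c_i^*$, $d_{ij}$, $e_{ij}$ restrict to the classes of the same
names. The map $H^*(W)\to H^*(\tilde X)$ is onto, and its kernel is
generated by the expressions \textup{(iv)}.
\end{proposition}

\begin{proof}
The ideals that we blow up are given by rules that do not involve $n$.
Namely, $\Sigma_S$, $\Lambda$, and $\Lambda_i$ are coincidence schemes, the
ideals of $\Lambda_i'$ and $\Lambda_i''$ are obtained from that of
$\Lambda_i$ by dividing by specified exceptional divisors, and
$\Lambda'_{ij}=\Lambda'_i\cap\Lambda'_j$. So at each stage the ideal for
$V$ restricts to the ideal for $\bbC^4$. It follows that
$\tilde X=W(\bbC^4)$ is the proper transform of $(\bbP^3)^4$ in $W$, and
that the classes restrict as claimed.

We apply Lemma~\ref{lem:cut} to the four maps $x_{ijk}\colon W\to\Gr(3,V)$,
with $V'=\bbC^4$. Here $U$ is the set where no $x_{ijk}$ meets $K$
nontrivially, and $\fr$ is generated by \eqref{eq:h}. By
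\ref{ss:relations}, $H^*(U)$ is thus the quotient of $H^*(W)$ by the
expressions (iv). It remains to show that $\tilde X$ is a deformation
retract of $U$.

For $x\in U$ and $|I|\le3$, the map $\pi_\tau$ is injective on $x_I$ for
every $\tau\in\bbC$, including $\tau=0$. So the subspaces $\pi_\tau(x_I)$
define morphisms from $\bbC\times U$ to the Grassmannians. For an edge
$\{I,J\}$ of $\Delta_1$ or $\Delta_2$ we have $|I\cup J|\le3$, so
$\pi_\tau$ does not change the map \eqref{eq:edge}. Hence the new points
and lines have the same coincidence ideals as the old ones, and those of
edges and faces are invertible. By the universal property of $W_0$ and
Proposition~\ref{prop:W}(b), we obtain a morphism
$\Pi\colon\bbC\times U\to W$. By density, the planes of $\Pi(\tau,x)$ are
the $\pi_\tau(x_{ijk})$, so $\Pi$ takes values in $U$.

Now $W\to\bbP(V)^4$ is an isomorphism over the independent quadruples.
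Checking on dense open sets, we find that $\Pi(1,\cdot)$ is the identity,
that every $\Pi(\tau,\cdot)$ fixes $\tilde X$ pointwise, and that
$\Pi(0,\cdot)$ maps $U$ into $\tilde X$. So the restriction of $\Pi$ to
$[0,1]\times U$ is a deformation retraction of $U$ onto $\tilde X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The composite
\[
H(W)\xrightarrow{\ \psi\ }\bar R\xrightarrow{\ \phi\ }H(\tilde X)
\]
is the restriction map, as one sees on generators. By
Proposition~\ref{prop:descend} it is onto, and its kernel is generated by
the expressions (iv), which $\psi$ sends to zero. Since $\psi$ is onto,
$\phi$ is bijective in degrees below $2m$. Letting $n$ grow completes the
proof.
\end{proof}

\end{document}
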